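\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\eps}{\epsilon}
\newcommand{\vt}{\widetilde v}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Size of the 1-line for $Spin(2n+1)$]{The size of the 1-line of the $K$-theory Bousfield-Kan spectral sequence for $Spin(2n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Statement of results}\label{intro}
Every $v_1$-periodic homotopy group of a compact Lie group $X$ is a summand of an actual homotopy group of $X$ (\cite{DM}). Large cyclic summands are found on the 1-line of the $K$-based spectral sequence $E_r^{s,t}(X)$ of Bendersky and Thompson (\cite{BT}). In this paper we determine how large these are for $X=Spin(2n+1)$ at the prime 2. We write $\nu(-)$ for the exponent of 2, $\alpha(-)$ for the sum of the binary digits, and $\lg$ for $\log_2$.

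Bendersky and Davis (\cite{BD}) considered the 2-local groups
\begin{align*}
\vt^{2m}&=PK^1(Spin(2n+1))/\im(\psi^2-2^m,\ \psi^3-3^m,\ \psi^{-1}-(-1)^m),\\
v^{2m}&=PK^1(Spin(2n+1))/\im(\psi^2,\ \psi^3-3^m,\ \psi^{-1}-(-1)^m).
\end{align*}
They proved that $E_2^{1,2m+1}$ is Pontryagin dual to $\vt^{2m}$ for $m\ge2n$ (\cite[1.1]{BD}), and that $\vt^{2m}\cong v^{2m}$ for $m>n^2$. Their main theorem (\cite[1.5]{BD}) says that, for $m$ odd and $n=3$ or $n\ge5$,
$$v^{2m}\cong\bz/2^{\min(eSp(m,n),\nu(R_1),\nu(R_2))}\oplus\bz/2^{\min(\nu(m+1)+2,n)}.$$
Here $eSp(m,n)=\min(\nu(j!S(m,j)):j>2n)$, with $S(m,j)$ the Stirling number of the second kind, and $R_1,R_2$ are double sums of binomial coefficients times $m$th powers. Their memoir \cite{BDSO} treats all spinor groups and all filtrations, with answers given by minima of the same kind. To our knowledge, the size of these minima has not been determined for general $n$.

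Our first result replaces the three ingredients by one power series, and the range $m>n^2$ by $m\ge2n$. For odd $m>2n$, let
$$M=(m+1)/2,\qquad h=\nu(m+1)+2,\qquad t=2\sinh^{-1}(\sqrt y/2),$$
so that $t^2=y-y^2/12+\cdots$, and let
$$e(m,n)=\nu(m!)-3+\min_{0\le k<M-n}\nu\biggl(\coef\Bigl(y^k,\frac{(y/t^2)^M}{(1+y/2)(1+y/4)}\Bigr)\biggr).$$

\begin{thm}\label{formula} If $n\ge3$ and $m\ge2n$, then $E_2^{1,2m+1}(Spin(2n+1))\cong\vt^{2m}\cong v^{2m}$. For odd $m$, this group is
$$\begin{cases}\bz/2^{e(m,n)}\oplus\bz/2^h&\text{if $h\le n$,}\\
\bz/2^n\oplus\bz/2^n&\text{if $h>n$ and $n\ne4$.}\end{cases}$$
\end{thm}

The remaining groups $v^{2m}$ are explicit in \cite[1.5, 4.21]{BD}. They are $\bz/2\oplus\bz/2$ for even $m$, and $\bz/8\oplus\bz/2^{\min(\nu(m-7)+2,8)}$ for $n=4$ and $h>4$. The range cannot be enlarged, since $\vt^{2m}$ is infinite for $m=2n-1$. As an illustration, $e(11,5)=5$, $e(13,5)=6$, $e(13,6)=7$, and $e(15,6)=6$, in agreement with the table in \cite[1.6]{BD}.

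Next we evaluate the orders without using any sums. For $n<k\le M$, let
$$\phi(k)=\nu\bigl((m-k+1)(m-k)\cdots(m-2k+2)\bigr).$$

\begin{thm}\label{profile} Let $n\ge5$, let $m>2n$ be odd, and let $2^{\omega(m,n)}$ be the order of $E_2^{1,2m+1}(Spin(2n+1))$.
\begin{enumerate}
\item[(a)] If $h\le n$ and $k_0$ is the largest $k$ at which $\phi$ is minimal, then
$$\phi(k_0)+n\le\omega(m,n)\le\phi(k_0)+k_0-1.$$
In particular, $\omega(m,n)=\phi(n+1)+n$ if $k_0=n+1$.
\item[(b)] If $2^{\nu(m+1)}>2n+2$, then $\omega(m,n)=2n$.
\item[(c)] Uniformly in $m$,
$$\omega(m,n)=2n+\max_{n\le i<2n}\min\bigl(\nu(m-i),\,i-n\bigr)+O(\log n).$$
\end{enumerate}
\end{thm}

Let $2^{E(n)}$ be the largest order of an element in any of the groups of Theorem \ref{formula}. It follows that $E(n)=3n+O(\log n)$. Our main theorem identifies the logarithmic term. Let
$$\kappa(n)=\max_{0\le\delta<n}\min\bigl(\tfrac32\delta,\ \nu(n-\delta)-\delta\bigr)
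-\max_{0<\gamma<3n,\ 3\nmid\gamma}\max\bigl(0,\ \nu(3n-\gamma)-\tfrac12\gamma\bigr).$$
This is usually small: the proportion of $n$ with $|\kappa(n)|>K$ is $O(2^{-K})$.

\begin{thm}\label{main} $E(n)=3n+\alpha(n)-\alpha(3n)+\kappa(n)+O(\log\log n)$.
\end{thm}

\begin{cor}\label{extremes} We have
$$\liminf_{n\to\infty}\frac{E(n)-3n}{\lg n}=-\frac12\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{E(n)-3n}{\lg n}=\frac35.$$
\end{cor}

We do not obtain an exact formula for $E(n)$. Our estimate does, however, pass to homotopy groups. By \cite{BDSO}, the $v_1$-periodic form of the spectral sequence converges to $v_1^{-1}\pi_*(Spin(2n+1))$, is annihilated by 2 in filtration greater than 2, and has $d_3$ as its only nonzero differential. Thus twice any class on the 1-line survives. Hence $\pi_*(Spin(2n+1))$ has an element of order $2^{E(n)-1}$, and the proof of \ref{extremes} shows that this exponent is at least $3n-\frac12\lg n-O(\log\log n)$.

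The upper bound in \ref{profile}(c) comes from a result about $SU(n)$ which holds at every prime $p$. For $m\ge n$, let
$$e_p(m,n)=\min(\nu_p(j!S(m,j)):j\ge n),\qquad\overline e_p(n)=\max_me_p(m,n).$$
The 1-line groups of $SU(n)$ are $\bz/p^{e_p(m,n)}$ (\cite{D91,BDSU}). Davis and Sun (\cite{DS}) proved $\overline e_p(n)\ge n-1+\nu_p([n/p]!)$. The general upper bound which they quote from \cite{D91}, namely $(n-1)(1+(p-1)^{-1}+(p-1)^{-2})$, exceeds this by an amount linear in $n$. Davis (\cite{D2e}) later determined $\overline e_2(n)$ for $n=2^a$ and $2^a+1$. We show that the Davis--Sun bound is always within $O(\log n)$ of the truth.

\begin{thm}\label{SU} For $n>p$, let $\theta=1+[\log_p\frac{n-2}{p-1}]$ if $p$ is odd, and $\theta=2+[\lg(n-2)]$ if $p=2$. Then
$$\overline e_p(n)\le n-1+\nu_p\bigl([\tfrac{n-1}p]!\bigr)+\theta.$$
Equality holds if $p$ is odd and $n=p^a$ with $a\ge2$.
\end{thm}

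Several of our tools have precedents. The series $\sinh^{-1}$ was used for $Sp(n)$ in \cite{BDSp}. Passing from Stirling numbers to coefficients of powers of a logarithm is familiar from work on James numbers, such as \cite{CK}. The idea of taking $m$ to be $p$-adically close to the largest exponent of the Lie group is that of \cite{DS}, and the fact that a small perturbation of $m$ can enlarge the group further is discussed in \cite{DS,D2e}.

\section{Proof of Theorem \ref{formula}}\label{sec2}
We tensor with the 2-adic integers $\bz_2$, which does not change finite 2-groups. Let
$$y=e^t+e^{-t}-2,\qquad s=e^t-e^{-t},\qquad\tau=\tanh(t/2)=\frac s{4+y}.$$
The odd power series in $t$ form $s\bq_2[[y]]$, on which $\psi^k$ acts by $t\mapsto kt$. Let $\Lambda=s\bz_2[[y]]$ and $P=PK^1(Spin(2n+1))\otimes\bz_2$.

\begin{prop}\label{model} The Adams module $P$ is isomorphic to the submodule of $s\bq_2[[y]]/(sy^n)$ spanned by $\Lambda$ and $D=2^{n-1}\tau$.
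\end{prop}
\begin{proof} We use the following facts from \cite[3.4, 3.10, 3.17]{BD}. The module $PK^1(Sp(n))$ is a torsion-free quotient of $\widetilde K(CP^{2n})$ of rank $n$ on which $\psi^{-1}=-1$. It is spanned by the images $\xi_k$ of the classes $\xi^k-1$, where $\xi$ is the Hopf bundle. One obtains $P$ by adjoining a class $D$ with
\begin{equation}\label{Ddef}
2^{n+1}D=\sum_{j=1}^n\sum_{k=1}^j(-1)^{k+1}\tbinom{2n+1}{j-k}\xi_k.
\end{equation}
The Chern character therefore identifies $P\otimes\bq$ with the odd part of $\bq_2[t]/(t^{2n+1})$, with $\xi_k=e^{kt}-e^{-kt}$. From
$$\sum_{k\ge1}(-1)^{k+1}\xi_kx^k=\frac{sx}{(1+x)^2+yx}$$
we obtain
\begin{equation}\label{cheb}\xi_k=\sum_j\tbinom{k+j}{2j+1}sy^j,\end{equation}
so the $\xi_k$ span $s\bz_2[y]$. We also find that the coefficient of $s(-y)^j$ in (\ref{Ddef}) is
$$\coef\Bigl(x^{n-1-j},\frac{(1+x)^{2n-1-2j}}{1-x}\Bigr)=4^{n-1-j}.$$
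Thus $2^{n+1}D=4^n\tau$ modulo $sy^n$.
\end{proof}

Let $m>2n$ be odd, and define $\lambda(F)=\frac{m!}2\coef(t^m,F)$. Then $\lambda\psi^k=k^m\lambda$ and $\lambda(\xi_k)=k^m$. Put
$$a_j=\lambda(sy^j),\qquad b=\lambda(\tau),\qquad c_j=\lambda\Bigl(\frac{sy^{j-1}}{(2+y)(4+y)}\Bigr).$$
In terms of Bernoulli numbers, $b=(2^{m+1}-1)B_{m+1}/(m+1)$, so $\nu(b)=1-h$ by von Staudt's theorem. By (\ref{cheb}),
\begin{equation}\label{xm}x^m=\sum_ja_j\tbinom{x+j}{2j+1}.\end{equation}
The polynomials $(2j+1)!\binom{x+j}{2j+1}$ are odd, monic, and integral. Hence $(2j+1)!$ divides $a_j$, and $\nu(a_j)\ge2j-\alpha(j)$. Since $dy=s\,dt$ and a residue in $t$ is twice the corresponding residue in $y$, we have
\begin{equation}\label{cj}
c_j=\frac{m!}8\coef\Bigl(y^{M-j},\frac{(y/t^2)^M}{(1+y/2)(1+y/4)}\Bigr),\qquad\text{so}\qquad e(m,n)=\min_{j>n}\nu(c_j).
\end{equation}

The formulas for $\tanh t$ and $\tanh(3t/2)$ give $\psi^2\tau=s/(2+y)$ and $3\psi^3\tau-\tau=2s/(1+y)$. Hence in $P$
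$$2^{n+1}D=F_1,\qquad\psi^2D-2^nD=F_2,\qquad3\psi^3D-D=2^ns/(1+y),$$
where the following series lie in $\Lambda$:
\begin{align*}
F_1&=(4^n-(-y)^n)\tau=s\sum_{j<n}4^{n-1-j}(-y)^j,\\
F_2&=2^{n-1}\psi^2\tau-2^{2n-1}\tau-\frac{s(-y)^n}{(2+y)(4+y)}=\frac s2\sum_{j<n}(2^{n-1-j}-4^{n-1-j})(-y)^j.
\end{align*}
On $PK^1(Sp(n))$, the relations $\psi^k=k^m$ for $k=2,3,-1$ imply them for all $k$ (\cite[3.9]{BD}). They therefore amount to replacing each $F\in\Lambda$ by $\lambda(F)\xi_1$. Writing $D'=D-2^{n-1}b\,\xi_1$ formally, we conclude that $\vt^{2m}$ has generators $\xi_1$ and $D$, with relations $a_j\xi_1$ for $j\ge n$ and
\begin{align}
2^{n+1}D-\lambda(F_1)\xi_1&=2^{n+1}D'+(-1)^n(2c_{n+1}+c_{n+2})\xi_1,\label{r1}\\
(2^m-2^n)D-\lambda(F_2)\xi_1&=(2^m-2^n)D'+(-1)^nc_{n+1}\xi_1,\label{r2}\\
(3^{m+1}-1)(D-2^{n-1}b\,\xi_1)&=(3^{m+1}-1)D'.\label{r3}
\end{align}
Note that $\nu(3^{m+1}-1)=h$.

If $h\le n$, then $2^{n-1}b\in\bz_2$, so we may use $\xi_1$ and $D'$ as generators. Relation (\ref{r3}) says $2^hD'=0$, and removes $D'$ from the other two. Since $a_j=8c_{j+1}+6c_{j+2}+c_{j+3}$, the remaining relations are equivalent to $c_j\xi_1=0$ for all $j>n$. This gives $\bz/2^{e(m,n)}\oplus\bz/2^h$.

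Now let $h>n$ and $n\ne4$. We claim that all relations are divisible by $2^n$, which needs checking only for $\lambda(F_1)$ and $\lambda(F_2)$. If $n\ge5$, each term of $\lambda(F_1)$ has exponent at least $2n-2-\alpha(j)\ge n+1$. So does each term on the right of
$$2\lambda(F_2)+\lambda(F_1)=2^{n+m}b-\sum_{j\ge n}(-1)^j2^{n-1-j}a_j,$$
since $h\le m$ and $j-\alpha(j)\ge2$. If $n=3$, then $a_1=2^m-2$ and $a_2=3^m-2^{m+2}+5$, so $\lambda(F_1)=16-4a_1+a_2$ and $\lambda(F_2)=a_1-6$ are multiples of 8. This proves the claim. After division by $2^n$, (\ref{r2}) has odd $D$-coefficient, while (\ref{r3}) has even $D$-coefficient and odd $\xi_1$-coefficient. Thus the group is $\bz/2^n\oplus\bz/2^n$.

Finally, let $W,W'\subset P$ be the submodules defining $v^{2m}$ and $\vt^{2m}$, in either order. Then $W+2^mP=W'+2^mP$. If $2^{m-1}P\subset W$, it follows that $W'\subset W\subset W'+2W$, so $W=W'$ by Nakayama's Lemma. It therefore suffices that $2^{m-1}$ annihilate one of the two groups. This holds for the groups just computed, as $e(m,n)<\nu(m!)<m$. It also holds for the groups $v^{2m}$ listed after Theorem \ref{formula}, since $m\ge15$ when $n=4$ and $h>4$. With \cite[1.1]{BD}, this completes the proof.

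\section{Proofs of Theorems \ref{profile} and \ref{SU}}\label{sec3}
The inequality in Theorem \ref{SU} follows from the next result, since $\nu_p((n-1)!)\le n-1$. Let $r=3$ if $p=2$, and let $r$ generate $(\bz/p^2)^\times$ otherwise. Then $\nu_p(r^k-1)\le\theta$ for $1\le k\le n-2$.

\begin{prop}\label{poly} Let $m\ge n>p$, $e=e_p(m,n)$, and $\rho=\nu_p([\frac{n-1}p]!)$. Then either $e\le\nu_p((n-1)!)+\theta$, or, for some $i$ with $0<i<n$,
$$e\le\min\bigl(i+\rho+\theta,\ \nu_p((n-1)!)+\nu_p(r^i-r^m)\bigr).$$
\end{prop}
\begin{proof} Let
$$f(x)=\sum_{j<n}j!S(m,j)\tbinom xj=\sum_{0<l<n}f_lx^l.$$
Then $f(1)=1$, and $f(x)\equiv x^m$ mod $p^e$ for all integers $x$. Since $e\le\nu_p(m!)<m$, we have $f(p)\equiv0$ mod $p^e$. The polynomial
$$g(x)=f(rx)-r^mf(x)=\sum f_l(r^l-r^m)x^l$$
has all its values at integers divisible by $p^e$. It is therefore an integral combination of the $p^e\binom xk$ with $k<n$, and so
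\begin{equation}\label{first}\nu_p(f_l)+\nu_p(r^l-r^m)\ge e-\nu_p((n-1)!).\end{equation}
At least $[k/p]$ of the linear factors in the numerator of $\binom{px}k$ are divisible by $p$. Hence its coefficients have exponent at least $-\nu_p([k/p]!)$, and consideration of $g(px)$ gives
$$\nu_p(p^lf_l)+\nu_p(r^l-r^m)\ge e-\rho.$$
Choose $i$ with $0<i<n$ to maximize $\nu_p(r^i-r^m)$. For $l\ne i$ we have $\nu_p(r^l-r^m)\le\nu_p(r^l-r^i)\le\theta$, and so
\begin{equation}\label{second}\nu_p(p^lf_l)\ge e-\rho-\theta.\end{equation}
Because $f(p)\equiv0$ mod $p^e$, (\ref{second}) holds for $l=i$ as well. Since $f(1)=1$, some $f_l$ has $\nu_p(f_l)\le0$. If $l\ne i$, then (\ref{first}) gives the first alternative. If $l=i$, then (\ref{first}) and (\ref{second}) give the second.
\end{proof}

\begin{proof}[Proof of equality in Theorem \ref{SU}] Let $N=p^{a-1}$. The upper bound equals $n+\nu_p(N!)$. Take $m=n-1+(p-1)p^K$ with $K$ large, let $j\ge n$, and let $J=[j/p]$. Modulo $p^K$, the number $-j!S(m,j)$ is
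$$\sum_{p\mid k}(-1)^{j-k}\tbinom jkk^{n-1}=j!\,p^{n-1-J}\sum_{x=0}^J\frac{x^{n-1}u(x)}{\prod_{0\le x'\le J,\ x'\ne x}(x-x')},$$
where $u(x)=\prod(px-l)^{-1}$, taken over $0<l\le j$ with $p\nmid l$. The convergent power series $u$ is constant mod $p$, and the divided difference of $x^k$ at $0,\ldots,J$ is $S(k,J)$. So the last sum is a $p$-adic integer congruent mod $p$ to a multiple of $S(n-1,J)$. Its prefactor has exponent $n-1+\nu_p(J!)$, which is large enough if $J\ge N+p$.

For $J=N+c$ with $0\le c<p$, we have mod $p$
$$S(n-1,J)\equiv\coef\Bigl(x^{(p-1)N-1-c},\ (1-x^{p-1})^{-N/p-1}\prod_{c<k<p}(1-kx)\Bigr).$$
Only the term in $x^{(p-1)(N-1)}$ of the first factor contributes. Its coefficient $\binom{N-1+N/p}{N/p}$ is divisible by $p$. Hence $e_p(m,n)\ge n+\nu_p(N!)$.
\end{proof}

We return to $p=2$. Let $z=y(y+4)/2=\cosh2t-1$ and $G=(\sinh2t)/2t$. The classical expansion
$$\frac t{\sinh t}=\sum_k\frac{k!^2}{(2k+1)!}(-y)^k$$
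has $k$th coefficient of exponent $-\alpha(k)\ge-k$. Applying $\psi^2$, which sends $y$ to $2z$, shows that
\begin{equation}\label{G}G^{\pm1}\in1+z\bz_2[[z]].\end{equation}
For any $N$, define
$$K_N=(1+y/2)^{-2N-1}G^{2N}\in1+(y/2)\bz_2[[y/2]].$$
Since $y/t^2=G^2(1+y/2)^{-2}(1+y/4)^{-1}$, formula (\ref{cj}) becomes
\begin{equation}\label{beta}
c_j=\sum_{k=j}^M\beta_k\coef(y^{k-j},K_M),\qquad\beta_k=\frac{m!}8\binom{-M-1}{M-k}4^{k-M}.
\end{equation}
Using $\nu((2x)!)=x+\nu(x!)$ and $\phi(k)=\nu((2M-k)!/(2M-2k)!)$, we find
\begin{equation}\label{nubeta}\nu(\beta_k)=k+\phi(k)-h-1.\end{equation}
We shall use repeatedly the following consequence of Legendre's formula. If $\Pi$ is a product of $k\ge1$ consecutive nonzero integers, and $\mu$ is the largest exponent of a factor, then
\begin{equation}\label{consec}\nu(\Pi)=k+\mu+O(\log(k+1)).\end{equation}

\begin{proof}[Proof of Theorem \ref{profile}] The $k$th term in (\ref{beta}) has exponent at least $j+\phi(k)-h-1$, with equality if $k=j$. Thus $\nu(c_j)\ge j+\phi(k_0)-h-1$ for all $j>n$, with equality for $j=k_0$. This proves (a).

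Part (b) is contained in Theorem \ref{formula} if $h>n$. Otherwise, for $k<2^{\nu(M)}$ we have $\phi(k)=\nu(k(k+1)\cdots(2k-1))=k-1$. For larger $k$ we have $\phi(k)\ge\nu(k!)\ge2^{\nu(M)}-1>n$. So $k_0=n+1$, and (a) gives (b).

In the situation of (b), $\nu(m-i)=\nu(i+1)=O(\log n)$ for $n\le i<2n$, so (c) holds. We may therefore assume $h\le n$ and $h=O(\log n)$. By (\ref{cj}) and (\ref{xm}),
$$e(m,n)\le\min_{j\ge n}\nu(a_j)\le e_2(m,2n).$$
Proposition \ref{poly}, with $2n$ in place of $n$, now gives the upper bound in (c), because $\rho<n$ and $\nu(3^i-3^m)\le\nu(m-i)+2$.

For the lower bound, fix $i$ with $n\le i<2n$. If $k>i$, then $\phi(k)\ge\nu(i!)=i-O(\log n)$. If $n<k\le i$, then $m-i$ is a factor of the product defining $\phi(k)$, so $\phi(k)\ge n+\nu(m-i)-O(\log n)$ by (\ref{consec}). Now apply (a).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}
Let $L=\lg n$ and $\ell=\lg L$. We write $x\lesssim x'$ for $x\le x'+O(\ell)$, write $x\approx x'$ for $x=x'+O(\ell)$, and write $x\gg\ell$ for $x/\ell\to+\infty$.

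Theorem \ref{profile}(c), with $m\equiv2n-1$ mod $2^n$, gives $E(n)\ge3n-O(L)$. By the same theorem, $E(n)=e(m,n)$ for an $m$ with
\begin{equation}\label{near}
M=N+\eps,\qquad N=n-d,\qquad0\le d\le O(L),\qquad\eps>0,\qquad\nu(\eps)\ge n-O(L).
\end{equation}
For such $m$ we have $h=\nu(N)+3$. Our first step is to make the dependence on $\eps$ linear. For $H\in\bz_2[y]$, let $\pi_i(H)=\coef(y^i,(4+y)^dHK_N)$, and define
$$U=2^{N-d-\alpha(N)}\pi_N,\qquad V=\sum_{0\le i<N}\frac{(-4)^i\pi_i}{N-i},\qquad g(d,B)=\min_{a\ge0}\nu\bigl((U+BV)(y^a)\bigr).$$
The proof of the following lemma appears at the end of the section.

\begin{lem}\label{linear} Assume $(\ref{near})$, and let $B=(-1)^N2^{1-n-\alpha(N)}\eps$. If $n$ is large and $g(d,B)<n/2$, then
$$e(m,n)=3n-2d-\nu(N)-3+g(d,B).$$
\end{lem}

Every $B\in\bq_2$ with $\nu(B)\ge-O(L)$ can be approximated arbitrarily well by numbers of this form. So, with $A=\alpha(n)-\alpha(3n)$, Theorem \ref{main} reduces to the next result.

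\begin{prop}\label{gprop} If $0\le d\le O(L)$ and $\nu(B)\ge-O(L)$, then $g(d,B)-2d\lesssim A+\kappa(n)$. There are such $d$ and $B$ with $d\le1$, $\nu(n-d)=O(\ell)$, and $g(d,B)\gtrsim A+\kappa(n)$.
\end{prop}

To prove an estimate with error $O(\ell)$, it suffices to show that every sequence of data with $n\to\infty$ has a subsequence on which it holds. We pass to subsequences freely. In particular, each of the finitely many quantities which we compare with $\ell$ may be assumed to be either $\lesssim0$ or $\gg\ell$.

We will split $U+BV$ into pieces whose values on $y^a$ tend to zero at different rates, so that they cannot cancel. Say that a linear functional $\Phi:\bz_2[y]\to\bq_2$, depending on $n$, has {\em slope} $\sigma\in\{\frac12,1,2\}$ and {\em level} $u$ if there is a constant $C$ such that
\begin{enumerate}
\item[(i)] $\nu(\Phi(y^a))\ge u+\sigma a-C\ell$ for all $a\ge0$;
\item[(ii)] for each fixed $c\ge0$ and all large $n$, some $a\in[c\ell,(c+C)\ell]$ has $\nu(\Phi(y^a))\le u+\sigma a+C\ell$. If $\sigma=2$, this is required only for $c=0$.
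\end{enumerate}
Call a Laurent series $W=\sum w_ry^r$ {\em $\sigma$-small} if $\nu(w_r)\ge-\sigma r+|r|/4$ for all $r\in\bz$. Such series are closed under multiplication.

\begin{lem}\label{slopes}
{\rm(a)} If the $\Phi_i$ have distinct slopes and have levels $u_i$, then $\min_a\nu(\sum\Phi_i(y^a))\approx\min u_i$.

{\rm(b)} Suppose $\Phi(y^a)$ is defined and satisfies {\rm(i)} for all $a\in\bz$. If $W$ is $\sigma$-small and $\nu(\Phi(y^kW))\lesssim u+\sigma k$, then $\nu(\Phi(y^a))\lesssim u+\sigma a$ for some $a=k+O(\ell)$. If $W$ is a power series, only $a\ge k$ are involved.
\end{lem}
\begin{proof} (a) The lower bound follows from (i). Among the $\Phi_i$ with $u_i\approx\min u_j$, take the one of least slope. Choose $a$ as in (ii), with $c$ large if this slope is less than 2, and $c=0$ otherwise. Then $\Phi_i(y^a)$ has strictly smaller exponent than the other terms.

(b) The term $w_r\Phi(y^{k+r})$ has exponent $\gtrsim u+\sigma k+|r|/4$. Some term has exponent $\lesssim u+\sigma k$, and for this term $r=O(\ell)$ and $a=k+r$ works.
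\end{proof}

Write
$$Q=(1+4/y)^dG^{2N}=\sum_{r\ge-d}q_r(y/2)^r.$$
By (\ref{G}), $\nu(q_r)\ge\max(r/2,-r)$. The same holds for the coefficients of $Q^{-1}$, which is therefore 1-small. We have
\begin{equation}\label{pi}\pi_i(y^a)=2^{a+d-i}\sum_rq_r\tbinom{-2N-1}{i-d-a-r}.\end{equation}
Thus
\begin{equation}\label{U}U(y^a)=2^a\sum_rq_rb_{a+r},\qquad b_r=2^{-\alpha(N)}\tbinom{-2N-1}{n-2d-r},\end{equation}
and $\nu(b_r)=\alpha(n-2d-r)-\alpha(3n-4d-r)$ for $r\le n-2d$.

Choose an integer $\gamma\in[0,L^2]$ maximizing $w=\nu(3n-\gamma)$. Let $R=[L^2/20]$ if $\gamma=O(L)$, and $R=[\gamma/20]$ if $\gamma/L\to\infty$. In either case $R/L\to\infty$. Say that there is a {\em resonance} if $\gamma=O(L)$ and $w\gg\ell$. Then $\nu(3n-r)=O(\ell)$ for $0\le r\le10R$, except at $r=\gamma$ when there is a resonance. Since $\nu(n-r)=\nu(3n-3r)$, we obtain
\begin{equation}\label{kappa}
\kappa(n)\approx\begin{cases}0&\text{with no resonance,}\\
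\min(0,\frac12\gamma-w)&\text{with a resonance and }3\nmid\gamma,\\
\min(\frac32\delta,\max(0,w-\delta))&\text{with a resonance and }\gamma=3\delta.\end{cases}
\end{equation}
Now use (\ref{consec}) and the identity $\alpha(x-k)-\alpha(x)=\nu(x(x-1)\cdots(x-k+1))-k$. For $-d\le r\le R$, they give $\nu(b_r)\approx A$ when there is no resonance, and otherwise
\begin{equation}\label{nub}
\nu(b_r)\approx\begin{cases}A-w&\text{if $3\nmid\gamma$ and $r>\gamma-4d$,}\\
A+w&\text{if $\gamma=3\delta$ and $\delta-2d<r\le3\delta-4d$,}\\
A&\text{in all other cases.}\end{cases}
\end{equation}

From now on we set $b_r=0$ outside $[-d,R]$ and omit the terms with $i>R$ from $V$. As $\nu(\pi_i(y^a))\ge-i$, this changes $(U+BV)(y^a)$, for $a\ge0$, by numbers of exponent at least $R/2-O(L)$. It cannot affect the minima below, all of which are $O(L)$.

For any finitely supported sequence $(b_r)$, formula (\ref{U}) makes sense for all $a\in\bz$, and the resulting functional sends $y^kQ^{-1}$ to $2^kb_k$. By Lemma \ref{slopes}(b), we have the following criterion.
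\begin{enumerate}
\item[$(*)$] If $\nu(b_r)\gtrsim u$ for all $r$, and $\nu(b_r)\approx u$ for $0\le r\le r_0$ with $r_0\gg\ell$, then this functional has slope 1 and level $u$.
\end{enumerate}

Next we consider $V$. We have $\nu(4^i\pi_i(y^a))\ge2d+2a$, and, for $k+d\le R$,
\begin{equation}\label{Vtest}
V(y^kK_N^{-1})=\pm\frac{4^{d+k}\,d!}{(N-k)(N-k-1)\cdots(N-k-d)}
\end{equation}
by partial fractions. The series $K_N^{-1}$ is 2-small. All denominators $N-i$ in $V$ have exponent $O(\ell)$, unless there is a resonance with $\gamma=3\delta$ and $\delta\ge d$. Apart from that case, (\ref{Vtest}) with $k=0$ shows that $V$ has slope 2 and level $2d$. If $d\le\delta\lesssim2d$, we take $k=\max(0,\delta-2d)=O(\ell)$. Then $n-\delta$ occurs in the denominator of (\ref{Vtest}), and $V$ has slope 2 and level $2d-w$.

The third slope is supplied by the following lemma, whose proof we also postpone.

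\begin{lem}\label{tail} Suppose there is a resonance and $r_1:=\gamma-4d+1\gg\ell$. Let $U^+$ be the part of $U$ involving the $b_r$ with $r\ge r_1$. Then $U^+$ has slope $\frac12$ and level $\nu(b_{r_1})+r_1/2$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{gprop}] We prove the upper bound in three cases.

{\em Case 1: there is no resonance; or $3\nmid\gamma$ and $\gamma\lesssim4d$; or $\gamma=3\delta$ and $\delta\lesssim2d$.} Here $V$ has slope 2. Let $(u,a_0)$ be, respectively,
$$(A,\,0),\qquad(A-w,\,\max(0,\gamma-4d)),\qquad(A,\,\max(0,3\delta-4d)).$$
Then $\nu(b_r)\gtrsim u$ for all $r$, and $\nu(b_r)\approx u$ for $a_0<r\le R$. Let $u'$ be the level of $BV$. If $u-u'\gg\ell$, then $g\lesssim u'\le u$.

Otherwise $u'\gtrsim u$. Apply Lemma \ref{slopes}(b) to $U$, with $W=Q^{-1}$ and $k=a_0+[c\ell]$. We get $a=k+O(\ell)$ with $\nu(U(y^a))\lesssim u+a$, the implied constants being independent of $c$. For large $c$, this exponent is smaller than $\nu(BV(y^a))\gtrsim u+2a$.

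Either way $g\lesssim u+a_0$. By (\ref{kappa}), this is $\lesssim A+\kappa(n)+2d$ in all three situations.

{\em Case 2: there is a resonance, $3\nmid\gamma$, and $\gamma-4d\gg\ell$.} By $(*)$ and Lemma \ref{tail}, the functionals $U^+$, $U-U^+$, and $BV$ have slopes $\frac12$, 1, and 2. Lemma \ref{slopes}(a) gives
\begin{equation}\label{case2}
g(d,B)\approx\min\bigl(A-w+\tfrac12\gamma-2d,\ A,\ \nu(B)+2d\bigr)\lesssim A+\kappa(n).
\end{equation}

{\em Case 3: there is a resonance, $\gamma=3\delta$, and $\delta-2d\gg\ell$.} Now one term of $V$ can cancel the main part of $U$. Let $\eta=n-\delta$, so that $\nu(\eta)=w$, and let $U'=2^{\delta-2d}\pi_{\delta-d}$. Separating the term $i=\delta-d$ gives
$$V=V'\pm2^\delta\eta^{-1}U'.$$
Since $d<\delta-d$, formula (\ref{Vtest}) with $k=0$ holds for $V'$, which thus has slope 2 and level $2d$.

By (\ref{pi}), $U'$ is given by (\ref{U}) with $b_r$ replaced by $b'_r=\binom{-2N-1}x$, where $x=\delta-2d-r$. For $-d\le r\le\delta-2d$,
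$$b'_r=(-1)^x\prod_{l=1}^x\frac{2N+l}l,\qquad\frac{b_r}{b_{\delta-2d}}=(-1)^x\prod_{l=1}^x\frac{2N+l+\eta}{l+\eta}.$$
Modulo $2^w$, the number $2N+l$ is the positive integer $2\delta-2d+l=O(L)$. Hence $\nu(b'_r)=O(\ell)$, and the ratio of the two products is 1 mod $2^{w-O(\ell)}$. So $U'$ has slope 1 and level 0 by $(*)$. Using (\ref{nub}) for $\delta-2d<r<r_1$, we obtain
$$U+BV=U^++(b_{\delta-2d}\pm2^\delta\eta^{-1}B)U'+BV',$$
up to a functional whose values have exponent $\gtrsim A+w$. Let $\mu=\nu(b_{\delta-2d}\pm2^\delta\eta^{-1}B)$. Either $\mu\le\nu(b_{\delta-2d})\approx A$, or $\nu(B)\approx A+w-\delta$. Lemma \ref{slopes}(a) gives
\begin{equation}\label{case3}
\begin{split}
g(d,B)&\approx\min\bigl(A+\tfrac32\delta-2d,\ \mu,\ \nu(B)+2d\bigr)\\
&\lesssim A+\min\bigl(\tfrac32\delta-2d,\ \max(0,w-\delta+2d)\bigr).
\end{split}
\end{equation}
The omitted functional is harmless, because $A+w$ exceeds the last expression by an amount $\gg\ell$. By (\ref{kappa}), the upper bound follows.

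It remains to attain the bound. If there is no resonance, take $d=0$ and $B=0$; then $g\gtrsim A$ by (\ref{U}). If $3\nmid\gamma$, the same choice gives $g\gtrsim\min(A,A-w+\gamma/2)$, by (\ref{nub}) and $\nu(2^aq_r)\ge(a+r)/2$. If $\gamma=3\delta$ with $\delta=O(\ell)$, take $B=0$ and $d\le1$ with $n-d$ odd; then $g\gtrsim A$. If $\gamma=3\delta$ with $\delta\gg\ell$, take $d=0$. By (\ref{case3}), the choice $B=0$ gives $g\approx A$, and the choice of $B$ making $\mu=\infty$ gives $g\approx A+\min(\frac32\delta,w-\delta)$. We use the larger of the two. In every case $\nu(n-d)=O(\ell)$ and $g\gtrsim A+\kappa(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extremes}] First we show that
\begin{equation}\label{digits}|\alpha(x)-\alpha(3x)|\le\tfrac12\lg x+O(1).\end{equation}
If $x<2^k$, then $\alpha(3x)\le\min(2\alpha(x),k+2)$, so $\alpha(3x)-\alpha(x)\le k/2+1$. For the other direction, apply this to $x'=2^k-1-x$, noting that $\alpha(x')=k-\alpha(x)$ and $\alpha(3x')+1\ge\alpha(3x'+2)\ge k-\alpha(3x)$.

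We claim that $-L/2\lesssim A+\kappa(n)\lesssim3L/5$. With no resonance, this follows from (\ref{digits}). If $3\nmid\gamma$, then $A-w\lesssim A+\kappa(n)\lesssim A$. With $x=n-\gamma-1$, formula (\ref{nub}) gives
$$A-w\approx\alpha(x)-\alpha(3x+2\gamma+2)\gtrsim\alpha(x)-\alpha(3x)\gtrsim-L/2.$$
If $\gamma=3\delta$, then $0\lesssim\kappa(n)\lesssim3w/5$, while (\ref{digits}) applied to $(n-\delta)/2^w$ gives $|A|\lesssim(L-w)/2$. This proves the claim.

The lower bound is attained by $n=(4^k-1)/3$, for which $A=-k$ and $\kappa(n)\approx0$. The upper bound is attained by $n=2^k+[2k/5]$, for which $A\approx0$ and $\kappa(n)\approx3k/5$.
\end{proof}

Two lemmas remain to be proved.

\begin{proof}[Proof of Lemma \ref{linear}] Extend $y^j\mapsto c_j$ linearly, and let $c(H)$ be its value on $y^{n+1}H(-4-y)$. Then $e(m,n)$ is the minimum of $\nu(c(H))$ over $H\in\bz_2[y]$. By (\ref{beta}),
\begin{equation}\label{cH}
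c(H)=\sum_{i\ge0}\beta_{N+1+i}\coef\bigl(y^i,y^dH(-4-y)K_M\bigr),\qquad
\frac{\beta_{N+2+i}}{\beta_{N+1+i}}=\frac{4(i+1-\eps)}{N-1-i+2\eps}.
\end{equation}
Let $\beta=\beta_{2N+1}$. As $\phi(2N+1)=\nu((2N+1)!)$, we have $\nu(\beta)=4N-\alpha(N)-h$ by (\ref{nubeta}). The ratio formula shows that, up to factors which are 1 mod $2^{n-O(L)}$,
$$\beta_{N+1+i}=\begin{cases}2^{1-2N}\eps\beta\cdot4^i\big/\bigl(N\binom{N-1}i\bigr)&i<N,\\[2pt]
\beta\,(-4)^{i-N}\binom iN&N\le i\le2n.\end{cases}$$
In particular, the terms of (\ref{cH}) with $i\le2n$ have exponent at least $3n-O(L)$. Those with $i>2n$ have exponent at least $4n-O(L)$, both as they stand, by (\ref{nubeta}), and after the substitution in the second line. Also $K_M/K_N$ is the $\eps$th power of an element of $1+(y/2)\bz_2[[y/2]]$, so through degree $2n$ it is 1 mod $2^{n-O(L)}\bz_2[[y/2]]$.

Thus, writing $f(y)=y^dH(-4-y)K_N=\sum f_iy^i$, we have mod $2^{4n-O(L)}$
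$$c(H)\equiv\beta\Bigl(\sum_{i\ge N}(-4)^{i-N}\tbinom iNf_i+2^{1-2N}\eps\,I(f)\Bigr),\qquad I(f)=\sum_{i<N}\frac{4^if_i}{N\binom{N-1}i}.$$
The substitution $y\mapsto-4-y$ is valid on the disc $\nu(y)\ge2$. It fixes $z$ and negates $1+y/2$, so it negates $K_N$. Hence, up to one overall sign, $f=\sum\pi_i(H)(-4-y)^i$. The first sum above is the $N$th Taylor coefficient of $f$ at $-4$, which is $(-1)^N\pi_N(H)$. For $i<N$, the identity $\sum_l\binom il/\binom{N-1}l=N/(N-i)$ gives
$$I((-4-y)^i)=\frac{(-4)^i}{N-i}.$$
For $i\ge N$, the number $\pi_i(H)I((-4-y)^i)$ has exponent at least $i-O(L)$, and may be dropped. Therefore
$$c(H)\equiv\pm2^{d+\alpha(N)-N}\beta\cdot(U+BV)(H)\mod2^{4n-O(L)}.$$
The factor in front has exponent $3n-2d-h$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}] Let $k_1=n-2d-r_1$. For $0\le j\le R-r_1$,
$$\frac{b_{r_1+j}}{b_{r_1}}=\prod_{l=0}^{j-1}\frac{k_1-l}{l+1-(3n-\gamma)}\equiv\binom{k_1}j\mod2^{w-O(\ell)}.$$
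Define
$$T(H)=\coef\bigl(y^{r_1},\,HQ\cdot(1+2/y)^{k_1}\bigr).$$
Since $\nu(q_r)\ge r/2$, we have $\nu(T(y^a))\ge(a-r_1)/2$ for all $a\in\bz$. For the same reason, the exponent of $U^+(y^a)-2^{r_1}b_{r_1}T(y^a)$ exceeds $\nu(b_{r_1})+(a+r_1)/2$ by at least $\min(w-O(\ell),(R-r_1)/2)\gg\ell$. So it suffices to verify (ii) for $T$, with slope $\frac12$ and level $-r_1/2$.

Let $G_2=\psi^2G=(1+z)G$. By (\ref{G}), $G_2^{\pm1}$ is an integral power series in $\psi^2z=2z^2+4z\in y^4/2+y\bz[y]$, and so it is $\frac12$-small. Hence, for $0\le j\le r_1/2$, so is
$$W=G_2^{-2N}(1+4/y)^{-d-j-1}(1+2/y)^{1-k_1}.$$
We compute with Laurent series on the annulus $\frac12<\nu(y)<1$. There $z=(y^2/2)(1+4/y)$ is invertible, $\nu(z)>0$, and $dz=(y+2)\,dy$. The form $z^i\,dz$ has residue 2 if $i=-1$, and residue 0 otherwise. With $k=r_1-2j$, we obtain
$$T(y^kW)=2^{-j-1}\Res\frac{(1+z)^{-2N}\,dz}{z^{j+1}}=2^{-j}\binom{-2N}j.$$
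For $0\le l<j$, the number $3(2N+l)$ is congruent mod $2^w$ to $2\gamma-6d+3l$, which is positive and $O(L)$. By (\ref{consec}), the binomial coefficient has exponent $O(\ell)$. Thus $\nu(T(y^kW))\approx(k-r_1)/2$ for all $k\equiv r_1$ mod 2 with $0\le k\le r_1$. Since $r_1\gg\ell$, Lemma \ref{slopes}(b) yields (ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BD} M. Bendersky and D. M. Davis, {\em The 1-line of the $K$-theory Bousfield-Kan spectral sequence for $Spin(2n+1)$}, arXiv:math/9909120.
\bibitem{BDSO} M. Bendersky and D. M. Davis, {\em $v_1$-periodic homotopy groups of $SO(n)$}, Mem. Amer. Math. Soc. {\bf172} (2004), no. 815.
\bibitem{BDSp} M. Bendersky and D. M. Davis, {\em The unstable Novikov spectral sequence for $Sp(n)$, and the power series $\sinh^{-1}(x)$}, London Math. Soc. Lecture Note Ser. {\bf176} (1992) 73--86.
\bibitem{BDSU} M. Bendersky and D. M. Davis, {\em 2-primary $v_1$-periodic homotopy groups of $SU(n)$}, Amer. J. Math. {\bf114} (1992) 465--494.
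\bibitem{BT} M. Bendersky and R. D. Thompson, {\em The Bousfield-Kan spectral sequence for periodic homology theories}, Amer. J. Math. {\bf122} (2000) 599--635.
\bibitem{CK} M. C. Crabb and K. Knapp, {\em The Hurewicz map on stunted complex projective spaces}, Amer. J. Math. {\bf110} (1988) 783--809.
\bibitem{D91} D. M. Davis, {\em $v_1$-periodic homotopy groups of $SU(n)$ at odd primes}, J. London Math. Soc. {\bf43} (1991) 529--544.
\bibitem{D2e} D. M. Davis, {\em $v_1$-periodic 2-exponents of $SU(2^e)$ and $SU(2^e+1)$}, arXiv:1109.4882.
\bibitem{DM} D. M. Davis and M. Mahowald, {\em Some remarks on $v_1$-periodic homotopy groups}, London Math. Soc. Lecture Note Ser. {\bf176} (1992) 55--72.
\bibitem{DS} D. M. Davis and Z.-W. Sun, {\em A number-theoretic approach to homotopy exponents of $SU(n)$}, J. Pure Appl. Algebra {\bf209} (2007) 57--69.
\end{thebibliography}
\end{document}
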